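\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{Proper actions of lattices and the Borsuk--Ulam theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{lemA}{Lemma A}
\newtheorem*{lemB}{Lemma B}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\G{{\Gamma}}
\def\bG{{\mathbf G}}
\def\bP{{\mathbf P}}
\def\bS{{\mathbf S}}
\def\bU{{\mathbf U}}
\def\fS{{\mathfrak S}}
\def\fa{{\mathfrak a}}
\def\fp{{\mathfrak p}}
\def\fk{{\mathfrak k}}
\def\tK{{\tilde K}}
\def\Isom{\operatorname{Isom}}

\begin{document}
\maketitle

\begin{abstract}
Bestvina and Feighn showed that a lattice in a connected semi-simple Lie group
$G$ cannot act properly discontinuously on a contractible manifold of dimension
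less than $\dim G/K$, where $K$ is a maximal compact subgroup. We give a short
proof, by applying the Borsuk--Ulam theorem to one large sphere about a generic
point of $G/K$.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a connected semi-simple Lie group, $K\subset G$ is a maximal
compact subgroup, and $\G\subset G$ is a lattice. The quotient $G/K$ is
diffeomorphic to a Euclidean space \cite[Theorem VI.2.2]{He}. The action of $\G$
on it is properly discontinuous, which means that for each compact set $C$ only
finitely many $\gamma\in\G$ satisfy $\gamma C\cap C\neq\emptyset$. Answering a
question of Weinberger and Whyte, Bestvina and Feighn showed that no smaller
contractible manifold carries such an action. Our purpose is to give a simpler
proof of their theorem.

\begin{thm}[\cite{BF}]\label{main}
Let $W$ be a contractible topological manifold with a properly discontinuous
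action of $\G$. Then $\dim W\geq\dim G/K$.
\end{thm}

The group $G$ may have infinite center and compact factors, and $\G$ may be
reducible or have torsion. Passing to the interior, we assume that $W$ has no
boundary.

For an arithmetic lattice, the virtual cohomological dimension falls short of
this bound by the $\Q$-rank \cite{BS}. Bestvina and Feighn make up the
difference with the van Kampen obstruction theory of Bestvina, Kapovich and
Kleiner \cite{BKK}. They assemble an obstructor complex from spheres at infinity
of subgroups of $\G$ and rays in root groups, and they prove that cones on
disjoint simplices diverge with the help of a case-by-case study of root
systems. This also computes the obstructor dimension of $\G$, a formula that we
do not reprove (but see Remark \ref{coarse}).

The proof below needs no obstructor complexes and no classification of root
systems. Like \cite{BF}, it uses Margulis' arithmeticity theorem, reduction
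theory, and the description of cusps in rank one. Section \ref{top} contains two
topological lemmas. The main argument is in Section \ref{core}, where Theorem
\ref{main} is deduced from a property of fundamental sets. We reduce that
property to the arithmetic case in Section \ref{red}, check it for $SL_n(\Z)$ in
Section \ref{sln}, and prove it for all arithmetic groups in Section
\ref{arith}.

To describe the method, let $X$ be a symmetric space of noncompact type (so
without Euclidean factor), and let $s_x$ be the geodesic symmetry at $x\in X$. A
{\it flat} is a complete totally geodesic Euclidean subspace of $X$ of any
dimension, possibly a point. Suppose that $\G$ acts on $X$ isometrically and
properly discontinuously. A flat $\Phi$ is {\it $\G$-proper} if each bounded
subset of $X$ meets $\gamma\Phi$ for only finitely many $\gamma\in\G$. We call
an open set $\Omega\subset X$ {\it narrow} for $\G$ if
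\begin{enumerate}
\item[(N1)] $\G\Omega=X$, and $\gamma\Omega\cap\Omega\neq\emptyset$ for only
finitely many $\gamma\in\G$;
\item[(N2)] $\Omega$ is a finite union of pieces $\Omega_i$ such that, for all
$i,j$ and all $\gamma\in\G$, the set $\Omega_i\cup\gamma\Omega_j$ lies in a
bounded neighborhood of some $\G$-proper flat.
\end{enumerate}
The fact about lattices that we need is:

\begin{thm}\label{narrow}
Every lattice in $\Isom(X)^0$ has a subgroup of finite index that admits a
narrow set.
\end{thm}

An action on $W$ gives a map $F:X\to W$ that can identify two points only if
they lie in nearby translates of $\Omega$. By (N2), the segment joining two such
points runs close to a flat from a locally finite family. A generic point $x$ is
not the midpoint of arbitrarily long segments of this kind. So $F$ separates all
antipodal pairs on a large sphere about $x$, and the Borsuk--Ulam theorem gives
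$\dim W\geq\dim X$.

\begin{example}
For a uniform lattice a large ball is narrow, the flats being points, and any
$x$ will do. For $SL_2(\Z)$ acting on the upper half plane, the set
$\{|\operatorname{Re}z|<1,\ \operatorname{Im}z>\frac12\}$ is narrow. The flats
are the lines with both ends in $\Q\cup\{\infty\}$, and $x$ is chosen on none of
them.
\end{example}

Several ingredients come from earlier work. Lemma \ref{bu} is a form of the
Borsuk--Ulam theorem of Conner and Floyd \cite[\S33]{CF}, and also follows from
\cite[Lemma 6]{BKK}. The extension over skeleta in Lemma \ref{nerve} is the one
used in \cite{BKK}. Replacing obstructor complexes by $\Z_2$-equivariant
families of distant pairs of points is an idea of Yoon \cite{Yo}; see also
Banerjee \cite{Ba}. The relation between Siegel sets and $\Q$-split flats behind
Theorem \ref{narrow} is familiar in reduction theory, see for example
\cite{Le,AM}. What appears to be new is Lemma \ref{reflect}, on the symmetry at
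a generic point, and its use here.

\section{Two topological lemmas}\label{top}

\begin{lemma}\label{bu}
Let $W$ be a contractible manifold. If a continuous map $f:S^{n-1}\to W$
satisfies $f(y)\neq f(-y)$ for all $y$, then $\dim W\geq n$.
\end{lemma}

\begin{proof}
Let $d=\dim W$; clearly $d\geq1$. We use $\Z_2$ coefficients. The space
$\tilde Q$ of ordered pairs of distinct points of $W$ is a fiber bundle over the
contractible space $W$. Its fiber $W\setminus\{pt\}$ has the homology of
$S^{d-1}$, by excision. Thus $H^j(\tilde Q)=0$ for $j\geq d$.

Let $Q$ be the $2d$-manifold of unordered pairs, and let $w\in H^1(Q)$ be the
class of the double cover $\tilde Q\to Q$. The Gysin sequence
$$H^j(\tilde Q)\longrightarrow H^j(Q)\overset{\cup w}{\longrightarrow}
H^{j+1}(Q)$$
shows that multiplication by $w$ is injective in degrees $j\geq d$. Since
$w^{2d+1}=0$, we get $w^d=0$. The map $y\mapsto(f(y),f(-y))$ induces a map
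$\R P^{n-1}\to Q$ that pulls $w$ back to the class of the cover
$S^{n-1}\to\R P^{n-1}$. The $d$-th power of this class vanishes only if
$d\geq n$.
\end{proof}

\begin{lemma}\label{nerve}
Let $\G$ act properly discontinuously on a contractible manifold $W$. Let
$\{U_\gamma\}_{\gamma\in\G}$ be a cover of a metric space $E$ by nonempty open
sets, and suppose there is a finite set $S\subset\G$ such that
$$U_\gamma\cap U_{\gamma'}\neq\emptyset\ \Longrightarrow\ \gamma'\in\gamma S.$$
Then there are a continuous map $F:E\to W$ and a finite set $T\subset\G$ such
that
$$F(U_\gamma)\cap F(U_{\gamma'})\neq\emptyset\ \Longrightarrow\
\gamma'\in\gamma T.$$
\end{lemma}

\begin{proof}
The nerve $\mathcal N$ of the cover is a locally finite complex of dimension
$<|S|$ with vertex set $\G$. We construct, by induction on skeleta, a map
$f:\mathcal N\to W$ and compact sets $C_k\subset W$ such that
$f(\sigma)\subset\gamma C_k$ whenever $\dim\sigma\leq k$ and $\gamma$ is a
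vertex of $\sigma$.

Fix $w_0\in W$, and put $f(\gamma)=\gamma w_0$ and $C_0=\{w_0\}$. Given $C_k$,
choose a compact set $D$ inside which $SC_k$ contracts to a point. Let $\sigma$
be a $(k+1)$-simplex and pick a vertex $\gamma$ of $\sigma$. All vertices of
$\sigma$ lie in $\gamma S$, so $f(\partial\sigma)\subset\gamma SC_k$. Hence $f$
extends over $\sigma$ with values in $\gamma D$. Any vertex $\gamma'$ of
$\sigma$ has $\gamma\in\gamma'S$, so we can take $C_{k+1}=C_k\cup SD$.

Let $C$ be the last of these sets. A partition of unity gives a map
$\nu:E\to\mathcal N$ that sends each point of $U_\gamma$ into a simplex with
vertex $\gamma$. Then $F=f\nu$ satisfies $F(U_\gamma)\subset\gamma C$, and we
take $T=\{\tau\in\G\mid\tau C\cap C\neq\emptyset\}$.
\end{proof}

\section{Reduction to narrow sets}\label{core}

Here we prove Theorem \ref{main}, assuming Theorem \ref{narrow}. We will use
that the distance to a flat is a convex function on $X$ \cite[II.2.5]{BH}.

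\begin{lemma}\label{null}
For a flat $\Phi\subset X$, let $L(\Phi)$ be the union of all geodesic lines
that stay at bounded distance from $\Phi$. Then $L(\Phi)$ has measure zero.
\end{lemma}

\begin{proof}
Let $\fk\oplus\fp$ be the Cartan decomposition at a point $o\in\Phi$, and choose
a maximal abelian subspace $\fa\subset\fp$ with $\Phi\subset\exp(\fa)o$. Let
$\ell$ be one of the lines in question. The distance to $\Phi$ is convex and
bounded on $\ell$, hence constant, and $\ell$ projects to a parallel line in
$\Phi$ \cite[II.2.12]{BH}. So $\ell$ is parallel to the line $\exp(\R H)o$ for
some nonzero $H\in\fa$.

These two lines coincide or bound a convex flat strip \cite[II.2.13]{BH}. If
$Y\in\fp$ and $\exp(Y)o\in\ell$, then $H$ and $Y$ are therefore proportional or
span a plane of curvature zero. In either case $[H,Y]=0$. Thus
$\ell\subset\exp(\fp_H)o$, where $\fp_H$ is the centralizer of $H$ in $\fp$.
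This subspace depends only on which roots of $\fa$ vanish on $H$, and it is not
all of $\fp$ because $X$ has no Euclidean factor. So $L(\Phi)$ lies in finitely
many submanifolds of positive codimension.
\end{proof}

\begin{lemma}\label{reflect}
Let $\Omega\subset X$ be narrow for $\G$ and let $T\subset\G$ be finite. Then
there are $x\in X$ and $R>0$ such that, for all $\gamma\in\G$ and $p\in X$,
$$p\in\gamma\Omega\ \text{ and }\ s_x(p)\in\gamma T\Omega\quad\Longrightarrow
\quad d(x,p)\leq R.$$
\end{lemma}

\begin{proof}
By (N2) there are $r>0$ and finitely many $\G$-proper flats such that any point
of $\Omega$ and any point of $T\Omega$ lie within distance $r$ of the same one
of these flats. Let $\mathcal F$ be the countable family of all their
$\G$-translates. By Lemma \ref{null} we can choose
$$x\notin\bigcup_{\Phi\in\mathcal F}L(\Phi).$$

Since the flats are $\G$-proper, only finitely many $\Phi\in\mathcal F$ pass
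within distance $r$ of $x$. For each of them, consider the segments with
midpoint $x$ that lie in the closed $r$-neighborhood of $\Phi$. Their lengths
are bounded, for otherwise they would subconverge to a line through $x$ in that
neighborhood, and $x$ would lie in $L(\Phi)$. Let $2R$ be a common bound.

If $p\in\gamma\Omega$ and $s_x(p)\in\gamma T\Omega$, then both points are within
distance $r$ of some $\Phi\in\mathcal F$. By convexity so is the whole segment
between them. Its midpoint is $x$, so its length is at most $2R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} when $G$ has finite center]
We may assume that $G$ is noncompact. Then $X=G/K$ is a symmetric space of
noncompact type and $G\to\Isom(X)^0$ is onto with compact kernel. So $\G$ maps
onto a lattice with finite kernel. By Theorem \ref{narrow} we may assume, after
passing to a subgroup of finite index, that $\G$ has a narrow set $\Omega$.

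Lemma \ref{nerve}, applied to the cover $U_\gamma=\gamma\Omega$, gives
$F:X\to W$ and $T$. Lemma \ref{reflect} then gives $x$ and $R$. If
$F(p)=F(s_x(p))$ and $p\in\gamma\Omega$, then $s_x(p)\in\gamma T\Omega$, and so
$d(x,p)\leq R$. Thus $F$ separates antipodal points on the sphere of radius
$R+1$ about $x$. By Lemma \ref{bu}, $\dim W\geq\dim X$.
\end{proof}

An infinite center adds Euclidean directions to the sphere. We recall the
structure of $G$ from \cite[Chapter VI, \S\S1, 2, 5]{He}. Let $\tK$ be the
connected subgroup corresponding to the summand $\fk$ in a Cartan decomposition
of the Lie algebra of $G$. It contains the center $Z$, the quotient $\tK/Z$ is
compact, and $X=G/\tK$ is a symmetric space of noncompact type. After
conjugating $K$ we have $\tK=K\times V$ with $V$ a vector group, so that
$$\dim G/K=\dim X+\dim V.$$
By the Iwasawa decomposition there is a closed subgroup $B$ such that
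multiplication $B\times\tK\to G$ is a diffeomorphism. Define $\eta:G\to V$ by
letting $\eta(bk)$ be the $V$-component of $k$. Then
\begin{equation}\label{eta}
\eta(bgk)=\eta(g)+\eta(k)\qquad(b\in B,\ g\in G,\ k\in\tK).
\end{equation}
Let $\Lambda\subset\G\cap\tK$ be the kernel of the action of $\G$ on $X$.

\begin{lemma}\label{center}
\begin{enumerate}
\item $\G/\Lambda$ is a lattice in $\Isom(X)^0$.
\item The homomorphism $\eta|\Lambda$ has finite kernel, and its image is a
lattice in $V$.
\item For each $s\in G$, the function $g\mapsto\eta(gs)-\eta(g)$ is bounded on
$G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_c\subset\tK$ be the product of the compact simple factors of $G$, and let
$Z'$ be the center of $G'=G/G_c$. Then $\Isom(X)^0=G'/Z'$. The image $\G'$ of
$\G$ is a lattice in $G'$. As $G'$ has no compact factors, $\G'Z'$ is discrete
\cite[5.17]{Ra}, so it is a lattice containing $\G'$ with finite index. This
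proves (1). It also shows that $\G'\cap Z'$, the image of $\Lambda$, has finite
index in $Z'$ and is therefore cocompact in $\tK/G_c$. So $\Lambda$ is discrete
and cocompact in $K\times V$, which proves (2).

By \eqref{eta}, the continuous function in (3) does not change when $g$ is
multiplied on the left by an element of $B$ or of $Z$. It therefore takes all
its values on a compact subset of $\tK$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in general]
After passing to a subgroup of finite index, we may assume that $\G/\Lambda$ has
a narrow set $\Omega$. Fix a Euclidean norm on $V$, and choose $c$ so that every
point of $V$ is at distance $<c$ from $\eta(\Lambda)$. For $\gamma\in\G$ put
$$U_\gamma=\gamma\Omega\times\{v\in V\mid |v-\eta(\gamma)|<c\}\subset X\times V.$$
For $\lambda\in\Lambda$ we have $\gamma\lambda\Omega=\gamma\Omega$ and
$\eta(\gamma\lambda)=\eta(\gamma)+\eta(\lambda)$. Hence these sets cover
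$X\times V$.

Suppose that $U_\gamma$ meets $U_{\gamma'}$. By (N1), $\gamma'=\gamma s\lambda$
with $\lambda\in\Lambda$ and $s$ in a fixed finite subset of $\G$. Then
$$|\eta(\lambda)|=|\eta(\gamma')-\eta(\gamma s)|
\leq 2c+|\eta(\gamma)-\eta(\gamma s)|,$$
and by Lemma \ref{center} this confines $\lambda$ to a fixed finite set. So
Lemma \ref{nerve} applies and gives $F:X\times V\to W$ and $T$. Take $x$ and $R$
from Lemma \ref{reflect}, applied to $\G/\Lambda$ and the image of $T$.

Now suppose that $F(p,v)=F(s_x(p),-v)$. Then $(p,v)\in U_\gamma$ and
$(s_x(p),-v)\in U_{\gamma\tau}$ for some $\gamma\in\G$ and $\tau\in T$. It
follows that
$$d(x,p)\leq R\qquad\text{and}\qquad
|2v|\leq 2c+|\eta(\gamma\tau)-\eta(\gamma)|.$$
The last expression is bounded, by Lemma \ref{center}(3). So the map
$(u,v)\mapsto F(\exp_xu,v)$ separates antipodal points on a large sphere in
$T_xX\oplus V$. By Lemma \ref{bu}, $\dim W\geq\dim X+\dim V=\dim G/K$.
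\end{proof}

\begin{remark}\label{coarse}
The action on $W$ entered only through Lemma \ref{nerve}. Suppose instead that
$W$ has a proper metric and that $h:\G\to W$ is a Lipschitz, uniformly proper
map, where $\G$ has a word metric. Suppose also that for each $r$ there is $r'$
such that every $r$-ball centered on $h(\G)$ contracts in the concentric
$r'$-ball. The proof of Lemma \ref{nerve} goes through with $h(\gamma)$ in place
of $\gamma w_0$, and with a ball about $h(\gamma)$, of radius depending only on
$k$, in place of $\gamma C_k$. So again $\dim W\geq\dim G/K$. In the terminology
of \cite{BKK}, the uniformly proper dimension of $\G$ equals $\dim G/K$.
\end{remark}

\section{Reduction to arithmetic lattices}\label{red}

The following case of Theorem \ref{narrow} is proved in Section \ref{arith}.

\begin{thm}\label{arithmetic}
Let $\bG\subset GL_m$ be a connected semi-simple algebraic group over $\Q$, and
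let $\G$ have finite index in $\bG(\Z)$. Then the symmetric space of $\bG(\R)$
contains a set that is narrow for $\G$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{narrow}]
A subgroup of finite index is a product of irreducible lattices, acting on the
factors of a product decomposition of $X$ \cite[5.22]{Ra}. A product of narrow
sets is narrow for the product group: use products of pieces and products of
flats. So we may assume that the lattice $\G$ is irreducible. We may also assume
that it is nonuniform, since otherwise a large ball is narrow.

Suppose that $X$ has rank at least 2. By Margulis' theorem
\cite[Theorem 6.1.2]{Zi} there are a group $\bG$ as in Theorem \ref{arithmetic}
and a surjection $\bG(\R)^0\to\Isom(X)^0$ with compact kernel that carries a
subgroup of finite index in $\bG(\Z)$ onto a subgroup of finite index in $\G$.
So Theorem \ref{arithmetic} applies.

Suppose that $X$ has rank 1. By Garland and Raghunathan \cite{GR} there is a
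$\G$-invariant family of disjoint open horoballs, with finitely many orbits,
such that $\G$ is cocompact on the complement $X_0$ of their union and the
stabilizer of each horoball is cocompact on its boundary. The family has more
than one member, since otherwise $\G$ would preserve a Busemann function that is
unbounded on $X_0$.

Let $B_1,\dots,B_k$ represent the orbits. Choose a bounded open subset
$\omega_i$ of $\partial B_i$ whose translates under the stabilizer cover
$\partial B_i$. Let $\Omega_i\subset B_i$ be the union of the open rays from
$\omega_i$ to the center of $B_i$, and let $\Omega_0$ be an open ball whose
translates cover $X_0$. The translates of the open set
$\Omega=\Omega_0\cup\dots\cup\Omega_k$ cover $X$.

The function $\delta=d(\cdot,X_0)$ is $\G$-invariant and has bounded sublevel
sets in $\Omega$. So $\Omega_0$ meets $\gamma\Omega$ for only finitely many
$\gamma$. If $\gamma\Omega_j$ meets $\Omega_i$ with $i,j\geq1$, then
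$\gamma B_j=B_i$ and $\gamma\omega_j$ meets $\omega_i$, which again leaves
finitely many $\gamma$. This proves (N1).

Each translate of a piece lies in a bounded neighborhood of a ray ending at the
center of a horoball of the family. So any two of them lie in a bounded
neighborhood of a line joining two such centers. This line is $\G$-proper,
because $\delta\to\infty$ at both of its ends. This proves (N2).
\end{proof}

\section{$\G=SL_n(\Z)$}\label{sln}

This case shows the whole argument for Theorem \ref{arithmetic} in terms of
matrices. Let $o$ be the base point of $X=SL_n(\R)/SO_n$, and let $A$ be the
group of positive diagonal matrices $a=\operatorname{diag}(a_1,\dots,a_n)$ of
determinant 1. Let $\fS$ be the set of points $uao$, where $u$ is unipotent
upper triangular with entries $|u_{ij}|<1$ for $i<j$, and $a_i/a_{i+1}>\frac12$
for all $i$. This Siegel set satisfies (N1)
\cite[Th\'eor\`emes 1.4, 4.6]{Bo69}. We check (N2) with a single piece.

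Conjugation by $a^{-1}$ multiplies the $(i,j)$ entry of a matrix by $a_j/a_i$,
and these ratios are bounded for $i\leq j$. So for a fixed upper triangular $p$
the matrices $a^{-1}pua$ are bounded, and $p\fS$ lies in a bounded neighborhood
of the flat $Ao$. By Gaussian elimination, any $\gamma\in\G$ can be written as
$pwp'$, with $p,p'$ rational upper triangular and $w$ a signed permutation
matrix, all of determinant 1. Since $wAo=Ao$, both $\fS=p(p^{-1}\fS)$ and
$\gamma\fS=pw(p'\fS)$ lie in a bounded neighborhood of $pAo$.

To see that this flat is $\G$-proper, let $\gamma'pa$ range over a bounded set,
with $\gamma'\in\G$ and $a\in A$. The columns of $\gamma'p$ are nonzero and have
bounded denominators, so the $a_i$ are bounded above. Their product is 1, so
they are also bounded away from 0. Hence the integral matrix $\gamma'$ is
bounded.

\section{Proof of Theorem \ref{arithmetic}}\label{arith}

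Let $\bP$ be a minimal parabolic $\Q$-subgroup of $\bG$, with unipotent radical
$\bU$. Let $\bS\subset\bP$ be a maximal $\Q$-split torus, so that
$\bP=Z(\bS)\bU$, and put $A=\bS(\R)^0$. Choose a point $o$ of the symmetric
space $X$ whose stabilizer has Lie algebra orthogonal to that of $A$ under the
Killing form. Then $Ao$ is a flat. For $t>0$ let $A_t$ be the set of $a\in A$
with $\alpha(a)>t$ for every simple $\Q$-root $\alpha$. A {\it Siegel set} is a
set
$$\fS=\omega A_to,$$
where $\omega\subset\bP(\R)$ is open and relatively compact. It is open in $X$
because $\bP(\R)$ acts transitively. We use two classical facts.
\begin{itemize}
\item There are a Siegel set $\fS$ and $b_1,\dots,b_k\in\bG(\Q)$ such that
$\Omega=b_1\fS\cup\dots\cup b_k\fS$ satisfies (N1). This is
\cite[Th\'eor\`emes 13.1, 15.4]{Bo69}; see \cite[\S2]{Or} for a comparison of
conventions.
\item Every element of $\bG(\Q)$ has the form $pwp'$, where $p,p'\in\bP(\Q)$ and
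$w\in\bG(\Q)$ normalizes $\bS$. This is the Bruhat decomposition
\cite[21.15]{Bo91}.
\end{itemize}
We take the sets $b_i\fS$ as the pieces of $\Omega$. Condition (N2), and with it
the theorem, follows from two lemmas.

\begin{lemA}
For $b,b'\in\bG(\Q)$ there is $g\in\bG(\Q)$ such that $b\fS\cup b'\fS$ lies in a
bounded neighborhood of $gAo$.
\end{lemA}

\begin{lemB}
For $g\in\bG(\Q)$ the flat $gAo$ is $\G$-proper.
\end{lemB}

\begin{proof}[Proof of Lemma A]
For $a\in A_t$, conjugation by $a^{-1}$ fixes $Z(\bS)$ pointwise and multiplies
the root spaces of $\bU$ by the bounded factors $\alpha(a)^{-1}$. So for fixed
$p\in\bP(\R)$ the distance
$$d(pyao,ao)=d(a^{-1}pyao,o)\qquad(y\in\omega,\ a\in A_t)$$
is bounded. In other words, $p\fS$ lies in a bounded neighborhood of $Ao$.

Write $b^{-1}b'=pwp'$ and put $g=bp$. Then $b\fS=g(p^{-1}\fS)$ lies in a bounded
neighborhood of $gAo$, and $b'\fS=gw(p'\fS)$ lies in a bounded neighborhood of
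$gwAo=gAwo$. The last set is within distance $d(o,wo)$ of $gAo$.
\end{proof}

\begin{proof}[Proof of Lemma B]
Let $\gamma\in\G$ and $a\in A$ vary so that $\gamma gao$ stays in a bounded
subset of $X$. Then the matrix $\gamma ga$ is bounded. Since $\bS$ is
$\Q$-split, $\Q^m$ has a basis $e_1,\dots,e_m$ with $ae_i=\chi_i(a)e_i$, where
$\chi_i(a)>0$. The vectors $\gamma ge_i$ are nonzero and have bounded
denominators, so their lengths are bounded away from 0. From
$$\chi_i(a)\,|\gamma ge_i|=|\gamma gae_i|$$
we see that each $\chi_i(a)$ is bounded above. Their product is $\det a=1$,
because $\bG$ is connected and semi-simple, so they are also bounded away from
0. Hence $\gamma=(\gamma ga)a^{-1}g^{-1}$ is a bounded integral matrix, and it
takes only finitely many values.
\end{proof}

\end{document}
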